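\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{que}[thm]{Question}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Isometric non-embeddability of Schatten classes]{A short proof of the isometric non-embeddability of $S_q^m$ into $S_p^n$ for $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chattopadhyay, Hong, Pradhan and Ray proved that, for $0<p<1$ and a large set of exponents $q$, the Schatten class $S_q^m$ has no isometric embedding into $S_p^n$. We give a short proof of their full theorem. The main step is to average $\|A+tB\|_p^p$ over $\pm t$ and to read off the sign of one coefficient, and the only result quoted is Rellich's theorem on analytic eigenvalues. We do not need the Clarkson inequality, the multiple operator integrals or the case analysis of the original proof. Nor do we need the Smith form, the two-variable block reduction or the trace Hessian in the recent work of Xu, Zhang and Liu. One further lemma recovers the classification of exponents obtained in that work.
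\end{abstract}

\maketitle

\section{Introduction and main results}

Isometric embeddings between the finite dimensional Schatten classes $S_q^m$ and $S_p^n$ were studied in \cite{CHPPR} for $1\le p\ne q\le\infty$, as a non-commutative counterpart of the classical problem for $\ell_p^n$ (see \cite{LV}). Chattopadhyay, Hong, Pradhan and Ray \cite{CHPR} then took up the quasi-Banach range, prompted by the following question of Q.~Xu. A survey is given in \cite{CPS}.

\begin{que}
For which distinct $p,q\in(0,\infty]$ and which $m,n\ge2$ does $S_p^n$ contain an isometric copy of $S_q^m$?
\end{que}

The purpose of this note is to give short proofs of the two theorems of \cite{CHPR}. The first concerns sequence spaces.

\begin{thm}[The commutative case, {\cite[Theorem 1.2]{CHPR}}]\label{main1}
Let $0<p<1$, $0<q<\infty$, $q\ne p$ and $2\le m\le n$. If $\ell_q^m(\K)$ embeds isometrically into $\ell_p^n(\K)$, where $\K=\R$ or $\C$, then $\K=\C$ and $q$ is an even integer.
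\end{thm}

The second is the main result of that paper.

\begin{thm}[The non-commutative case, {\cite[Theorem 1.3]{CHPR}}]\label{main2}
Let $0<p<1$ and $2\le m\le n$. A linear map $T:S_q^m\to S_p^n$ cannot be an isometry in any of the following situations:
\begin{enumerate}
\item $0<q<2$ and $q\notin\{1,p\}$;
\item $2\le q<\infty$, the matrices $A=T(\diag(1,0,\dots,0))$ and $B=T(\diag(0,1,0,\dots,0))$ are self-adjoint, and $A\ge0$ or $A\le0$;
\item $q=1$ and $1/p\notin\N$;
\item $q=\infty$ and $1/p\notin\N$.
\end{enumerate}
\end{thm}

Two earlier arguments are relevant. The proof in \cite{CHPR} compares $\|A+tB\|_p^p$ with $(1+|t|^q)^{p/q}$ near $t=0$. It combines the Kato--Rellich theorem with Clarkson's inequality and multiple operator integrals, and it passes through many cases according to the orders of vanishing of the eigenvalues.

Recently Y.~Xu, Zhang and Liu \cite[Theorem 1.2]{XZL} showed that, for $0<p<\infty$, the complex space $\ell_q^2$ embeds isometrically into $S_p^n$ only if $q=p$ or $q=2$. This contains Theorem~\ref{main2} except for the case $q=2$ of part (2). They expand the mean of $\|A+te^{i\theta}B\|_p^p$ over a circle. To do so they use the local Smith form, an iterated block reduction which is analytic in $(t,\theta)$, and a formula for the complex Hessian of a trace function.

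We take from \cite{CHPR} the use of analytic eigenvalues, the negativity of the binomial coefficient $\binom{p/q}{2}$ as the obstruction, and the role of concavity in part (2). The idea that averaging removes the odd correction terms appears in \cite[Section 4]{XZL}. The simplification comes from the following three observations.
\begin{itemize}
\item It is enough to average over the two points $\pm t$. There is then a single real parameter, and the required expansion is immediate from Rellich's theorem.
\item For $q<2$ this expansion is accurate beyond order $t^{2q}$, and its one term of unknown sign is a multiple of $t^2$. That term affects the coefficient of $t^{2q}$ only when $q=1$. So parts (1), (3) and (4) follow from one comparison, and no second derivative has to be computed.
\item In part (2) the same expansion forces $A+tB$ to remain semidefinite for small $t$, and then scalar concavity gives a contradiction.
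\end{itemize}

Section~\ref{pre} contains the expansion. Theorem~\ref{main1} is proved in Section~\ref{com} and Theorem~\ref{main2} in Section~\ref{ncom}. Section~\ref{rest}, on which these proofs do not depend, derives the classification of \cite{XZL} from the same expansion.

\section{Preliminaries}\label{pre}

We write $M_n$ for the complex $n\times n$ matrices and $\N=\{1,2,\dots\}$. For $0<p<\infty$, the space $S_p^n$ is $M_n$ with the quasi-norm $\|X\|_p=(\Tr(X^*X)^{p/2})^{1/p}$, which is the $\ell_p$ quasi-norm of the singular values of $X$. The space $S_\infty^n$ carries the operator norm. Embeddings are linear, and the parameter $t$ is always real.

\subsection{Rellich's theorem}
We use the following classical fact; see \cite[Chapter I]{Re} or \cite[Chapter II, Theorem 6.1]{Ka}.

\begin{thm}\label{rellich}
Let $H(t)$ be a polynomial in $t$ whose coefficients are self-adjoint matrices in $M_n$. Then there are real-analytic functions $\lambda_1,\dots,\lambda_n$ near $0$ such that $\lambda_1(t),\dots,\lambda_n(t)$ are the eigenvalues of $H(t)$, counted with multiplicity.
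\end{thm}

\subsection{The even part of $\|A+tB\|_p^p$}
Let $A,B\in M_n$, and apply Theorem~\ref{rellich} to $H(t)=(A+tB)^*(A+tB)$. Each $\lambda_k$ is non-negative, so it is either identically zero or has an even order of vanishing $2m_k\ge0$ at $0$. We discard the former. The remaining singular values of $A+tB$ are, for small $t$,
\begin{equation}\label{sing}
s_k(t)=|t|^{m_k}g_k(t),\qquad m_k\in\{0,1,2,\dots\},
\end{equation}
where $g_k$ is real-analytic and positive.

\begin{lma}\label{even}
Let $0<p<\infty$. There are a real number $\beta=\beta(A,B)$ and numbers $c_k>0$ such that, as $t\downarrow0$,
\begin{equation}\label{exp}
\begin{split}
\tfrac12\bigl(\|A+tB\|_p^p+\|A-tB\|_p^p\bigr)
={}&\|A\|_p^p+\beta t^2+O(t^4)\\
&+\sum_{k:\,m_k\ge1}t^{m_kp}\bigl(c_k+O(t^2)\bigr).
\end{split}
\end{equation}
\end{lma}

\begin{proof}
By \eqref{sing}, the left side equals $\sum_k t^{m_kp}h_k(t)$, where $h_k(t)=\frac12\bigl(g_k(t)^p+g_k(-t)^p\bigr)$ is analytic and even. Put $c_k=h_k(0)>0$, and let $\beta$ be the coefficient of $t^2$ in $\sum_{m_k=0}h_k(t)$.
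\end{proof}

\section{Embeddings $\ell_q^m(\K)\to\ell_p^n(\K)$: the commutative case}\label{com}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $(a_k)$ and $(b_k)$ be the images of the first two unit vectors. Then
\[
(1+|t|^q)^{p/q}=|t|^p\sum_{a_k=0}|b_k|^p+G(t),\qquad G(t)=\sum_{a_k\ne0}|a_k+tb_k|^p .
\]
The function $G$ is analytic near $0$, so $G(t)=1+o(|t|^p)$. Since $q\ne p$, the coefficient of $|t|^p$ must vanish. Hence $G(t)-1\sim\frac pq|t|^q$, and analyticity forces $q$ to be an even integer. If $\K=\R$, then $G$ is concave near $0$, which is impossible because it has a strict minimum there.
\end{proof}

\section{Embeddings $S_q^m\to S_p^n$: the non-commutative case}\label{ncom}

We study pairs $A,B\in M_n$ which satisfy
\begin{equation}\label{iso}
\|A+tB\|_p^p=(1+|t|^q)^{p/q}\qquad(t\in\R).
\end{equation}
For such a pair $\|A\|_p=1$, and the left side of \eqref{exp} is $(1+t^q)^{p/q}$.

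\subsection{The range $q<2$}

\begin{ppsn}\label{small}
Let $0<p<\infty$, $0<q<2$ and $q\ne p$. If \eqref{iso} holds, then $q=1$, $1/p\in\N$ and $\beta(A,B)<0$.
\end{ppsn}

\begin{proof}
Put $\alpha=p/q$. By Lemma~\ref{even} and the binomial series,
\[
\alpha t^q+\binom\alpha2t^{2q}+O(t^{3q})
=\beta t^2+O(t^4)+\sum_{m_k\ge1}t^{m_kp}\bigl(c_k+O(t^2)\bigr).
\]
Since $q<2$ and all $c_k>0$, the last sum is non-empty and its least exponent $m_kp$ equals $q$. Thus $1/\alpha\in\N$. As $\alpha\ne1$, we get $\binom\alpha2<0$.

It also follows that every error term is $o(t^{2q})$, because $2q<q+2<4$. We may therefore equate the coefficients of $t^{2q}$. On the left this coefficient is negative. On the right the $c_k$ can only contribute positively, so the term $\beta t^2$ must contribute negatively. Hence $2q=2$ and $\beta<0$, and then $1/p=1/\alpha\in\N$.
\end{proof}

\subsection{The semidefinite case}

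\begin{ppsn}\label{positive}
Let $0<p<1$ and $2\le q<\infty$. Then \eqref{iso} cannot hold with $A\ge0$ and $B=B^*$.
\end{ppsn}

\begin{proof}
Suppose it does. The left side of \eqref{exp} is $1+O(t^2)$, so every $m_k\ge1$ satisfies $m_kp\ge2$, and hence $m_k\ge3$. By \eqref{sing}, each singular value of $A+tB$ is either bounded away from $0$ or $O(|t|^3)$. Since $A\ge0$, a negative eigenvalue of $A+tB$ has modulus at most $|t|\,\|B\|_\infty$, so it is of the second kind. Thus, for some $C>0$ and all small $t$,
\[
A+tB+C|t|^3I\ge0 .
\]

Choose an orthonormal basis in which $A=\diag(a_1,\dots,a_n)$, and write $B=(b_{jl})$. If $a_j=0$, then $tb_{jj}+C|t|^3\ge0$ for both signs of $t$, so $b_{jj}=0$. The $2\times2$ principal minors then give $t^2|b_{jl}|^2=O(|t|^3)$, so $b_{jl}=0$ for all $l$. Thus $B$ vanishes on $\ker A$, and therefore $A\pm tB\ge0$ for small $t$.

For $X\ge0$, the spectral theorem and the concavity of $x^p$ give $(X^p)_{jj}\le(X_{jj})^p$. Using this, and concavity once more, we find for small $t\ne0$ that
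\[
(1+|t|^q)^{p/q}\le\sum_j\frac{(a_j+tb_{jj})^p+(a_j-tb_{jj})^p}{2}\le\sum_ja_j^p=1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $T$ is an isometry. Let $A$ and $B$ be the images of the first two diagonal matrix units. If $q<\infty$, they satisfy \eqref{iso}. Parts (1) and (3) now follow from Proposition~\ref{small}. Part (2) follows from Proposition~\ref{positive}, applied to $(A,B)$ or to $(-A,-B)$. If $q=\infty$, then
\[
\|(A+B)+t(A-B)\|_p=\max\{|1+t|,|1-t|\}=1+|t| .
\]
So the pair $(A+B,A-B)$ satisfies \eqref{iso} with $q=1$, and Proposition~\ref{small} gives part (4).
\end{proof}

\begin{rmrk}
The proof uses only real linear combinations of two diagonal matrix units. Hence Theorem~\ref{main2} holds for real-linear maps too, and with $\ell_q^2(\R)$ in place of $S_q^m$.
\end{rmrk}

\section{The remaining exponents}\label{rest}

For a complex-linear embedding we may replace $B$ by $iB$, and this allows us to choose the sign of $\beta$. The formula behind the next lemma is that of \cite[Proposition 4.3]{XZL}, where it is obtained from the Fr\'echet derivative of a matrix function. Here it comes from expanding the trace of a polynomial.

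\begin{lma}\label{sign}
Let $0<p<\infty$ and $A,B\in M_n$. Then either $\beta(A,B)+\beta(A,iB)>0$, or $\|A+B\|_p^p=\|A\|_p^p+\|B\|_p^p$.
\end{lma}

\begin{proof}
By the singular value decomposition we may assume $A=\diag(a_1,\dots,a_n)$ with $a_j\ge0$. Put $x_j=a_j^2$. Choose a polynomial $f$ with $f(0)=f'(0)=0$ which agrees with $x^{p/2}$, together with its first two derivatives, at every non-zero $x_j$. Set
\[
P(z)=\Tr f\bigl((A+zB)^*(A+zB)\bigr),\qquad z\in\C .
\]
In the notation of \eqref{sing}, $f(s_k(t)^2)$ is $s_k(t)^p+O(|t|^3)$ if $m_k=0$, and is $O(t^4)$ otherwise. So $\beta(A,B)$ is the coefficient of $t^2$ in $P(t)$. Likewise $\beta(A,iB)$ is the coefficient of $t^2$ in $P(it)$. Their sum is twice the coefficient $\kappa$ of $z\bar z$ in $P(z)$.

For a monomial $f(x)=x^r$, cyclicity of the trace shows that the coefficient of $z\bar z$ is
\[
r\sum_{\nu=0}^{r-1}\Tr\bigl(B^*A^{2\nu}BA^{2(r-1-\nu)}\bigr)
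=\sum_{j,l}|b_{jl}|^2\,\frac{rx_j^r-rx_l^r}{x_j-x_l},
\]
where the quotient is read as a derivative when $x_j=x_l$. By linearity, our $f$ gives
\[
\kappa=\sum_{j,l}|b_{jl}|^2\,\frac{\varphi(x_j)-\varphi(x_l)}{x_j-x_l},\qquad \varphi(x)=xf'(x).
\]
Now $\varphi(x_j)=\frac p2x_j^{p/2}$ for all $j$, $\varphi'(x_j)=\frac{p^2}4x_j^{p/2-1}$ if $x_j>0$, and $\varphi'(0)=0$. So each quotient is positive, except that it vanishes when $a_j=a_l=0$. Hence $\kappa>0$ unless $B$ is supported in the block on which $a_j=a_l=0$. In that case $\|A+B\|_p^p=\|A\|_p^p+\|B\|_p^p$.
\end{proof}

\begin{thm}[{\cite[Theorem 1.2]{XZL}}]
Let $0<p<\infty$, $0<q\le\infty$ and $n\ge2$. Then $\ell_q^2(\C)$ has a complex-linear isometric embedding into $S_p^n$ if and only if $q=p$ or $q=2$.
\end{thm}

\begin{proof}
For $q=p$ use diagonal matrices, and for $q=2$ use matrices supported in the first row. Conversely, let $A,B$ be the images of the unit vectors under an embedding, and suppose $q\ne p$. Then $\|A+B\|_p^p=2^{p/q}\ne2$. By Lemma~\ref{sign}, after replacing $B$ by $iB$ if necessary, we have $\beta(A,B)>0$. Proposition~\ref{small} now excludes $q<2$. If $2<q\le\infty$, the left side of \eqref{exp} is $1+o(t^2)$, while the right side is at least $1+\beta t^2+O(t^4)$. Hence $q=2$.
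\end{proof}

\begin{rmrk}
The space $S_2^m$ embeds isometrically into the first row of $S_p^{m^2}$ for every $p$, as noted in \cite{CPS}. So some hypothesis on $A$ and $B$ is necessary in Theorem~\ref{main2}(2) when $q=2$.
\end{rmrk}

\end{document}
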